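\documentclass[a4paper, reqno]{amsart}

\title{Ghost centers of finite $\mathcal{W}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{thmA}{Theorem A}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gev}{\mathfrak{g}_{\bar{0}}}
\newcommand{\god}{\mathfrak{g}_{\bar{1}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Zt}{\widetilde{Z}}
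\newcommand{\W}{\mathsf{W}}
\newcommand{\Wh}{\widehat{\mathsf{W}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\begin{abstract}
We prove that, for every basic classical Lie superalgebra $\mathfrak{g}$ and every even nilpotent element $f$, the ghost center of the finite $\mathcal{W}$-algebra $U(\mathfrak{g},f)$ is isomorphic to Gorelik's ghost center of $\mathfrak{g}$. This extends Genra's theorem on the principal nilpotent element of $\mathfrak{osp}_{1|2n}$, and proves in all types the conjecture of Zeng and Shu on the center of $U(\mathfrak{g},f)$.
\end{abstract}

\maketitle

\section{Introduction}

An associative superalgebra $A$ has a center $Z(A)$, which consists of the elements that supercommute with $A$. It also has an anticenter $\A(A)$, which is spanned by the homogeneous elements $a$ such that $ba=(-1)^{p(b)(p(a)+\bar{1})}ab$ for all homogeneous $b$. Their sum $\Zt(A)$ is a subalgebra, called the ghost center. For the enveloping algebra $A=U(\g)$ of a Lie superalgebra we write $Z(\g)$, $\A(\g)$ and $\Zt(\g)$. Gorelik \cite{Gorelik} introduced $\Zt(\g)$ as a generalization of the Casimir ghost of $\osp_{1|2n}$ \cite{ABF} and determined it for basic classical $\g$. In particular, she showed that $\A(\g)$ is then linearly isomorphic to $Z(\gev)$.

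An even nilpotent element $f$ of $\g$, together with a good grading, determines a finite $\mathcal{W}$-algebra $U(\g,f)$ \cite{Premet02, GG, DK}, and there is a natural homomorphism
\begin{align}\label{eq:natural}
Z(\g)\rightarrow Z(U(\g,f)).
\end{align}
Suppose first that $\g$ is a simple Lie algebra. Kostant \cite{Kostant78} proved that $Z(\g)\simeq U(\g,f)$ for principal $f$. For arbitrary $f$, the map \eqref{eq:natural} is bijective by an argument of Ginzburg recorded in \cite[footnote to Question 5.1]{Premet07}; see also \cite{PPY}.

Less is known for Lie superalgebras. Zeng and Shu \cite[Conjecture 4.12]{ZS25} conjectured that the two centers are still isomorphic (we follow the account of the conjecture in \cite{LP}). The principal case was treated by Brundan and Goodwin \cite{BG} for $\mathfrak{gl}_{m|n}$ and by Poletaeva and Serganova \cite{PS} for the queer Lie superalgebra $\mathfrak{q}_n$. Recently Lu and Peng \cite[Theorem D]{LP} proved the conjecture for all even nilpotent elements of $\mathfrak{gl}_{m|n}$ by means of shifted super Yangians. On the anticenter, the only result known to us is the theorem of Genra \cite[Theorem A]{Genra}, which gives an isomorphism of associative algebras
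\begin{align}\label{eq:Genra}
\Zt(\osp_{1|2n})\simeq U(\osp_{1|2n},f_\mathrm{prin}).
\end{align}
We show that \eqref{eq:Genra} is one case of a theorem that holds for all $\g$ and all $f$.

\begin{thmA}[Theorem \ref{thm:main} and Corollary \ref{cor:osp}]
Let $\g$ be a basic classical Lie superalgebra with $\god\neq0$, and let $f$ be any even nilpotent element, with any good grading.
\begin{enumerate}
\item The map \eqref{eq:natural} is an isomorphism.
\item It extends to an isomorphism of associative algebras
\begin{align*}
\Zt(\g)\simeq\Zt(U(\g,f))
\end{align*}
which maps $\A(\g)$ onto $\A(U(\g,f))$. All elements of $\A(U(\g,f))$ have the parity of $\dim\god^f$.
\item The equality $\Zt(U(\g,f))=U(\g,f)$ holds if and only if $\g=\osp_{1|2n}$ for some $n$ and $f$ is principal.
\end{enumerate}
\end{thmA}

Parts (2) and (3) recover \eqref{eq:Genra}. We prove (1) and (2) for a larger class of Lie superalgebras, which contains $\mathfrak{gl}_{m|n}$ and $\mathfrak{q}_n$. The corresponding statements also hold for the variant of the finite $\mathcal{W}$-algebra used in \cite{PS, ZS15, ZS25}; see Remark \ref{rem:def} and Theorem \ref{thm:twisted}. Whenever $\dim\god^f$ is odd, (2) says that $\Zt(\g)$ is the center of $U(\g,f)$ in the ordinary, ungraded sense. Examples are the principal nilpotent elements of $D(2,1;\alpha)$, of $F(4)$, and of $\osp_{2m+1|2n}$ with $m<n$. Since $U(\g,f)$ is the twisted Zhu algebra of the $\mathcal{W}$-algebra $\mathcal{W}^k(\g,f)$ \cite{DK}, the theorem also applies to top spaces of Ramond-twisted modules.

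As in the case of Lie algebras, the proof passes to the associated graded algebra, which is the algebra of functions on a Slodowy slice. The invariants $S(\g)^\g$ are in general not finitely generated, and we use no description of them. We spread a Poisson central function from the slice by the action of the supergroup, and show that the result descends to $\g^*$. The only global facts needed for the descent concern the reductive Lie algebra $\gev$. The same argument works for vector-valued functions. It shows that Whittaker reduction preserves the center of every Harish-Chandra bimodule that is projective as a right module (Theorem \ref{thm:bimodule}). The anticenter is the center of such a bimodule, namely of $U(\g)$ with the twisted adjoint action of \cite{ABF, Gorelik}.

Several ingredients come from earlier work. The geometry of the slice follows Gan and Ginzburg \cite{GG}, whose method was carried over to $\mathfrak{q}_n$ by Zhao \cite{Zhao}. For Lie algebras, the reduction of Harish-Chandra bimodules is due to Ginzburg \cite{Ginzburg} and Losev \cite{Losev}. Theorem \ref{thm:bimodule} is modeled on the full faithfulness theorem of Bezrukavnikov and Finkelberg \cite{BF} for principal nilpotent elements, which also rests on an extension in codimension two, and we claim no novelty for it when $\god=0$. To bring the anticenter into $U(\g,f)$ we multiply by the volume element of a Clifford algebra. This generalizes Genra's multiplication by the odd simple root vector of $\osp_{1|2n}$.
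\smallskip

Sect.\ref{sec:ghost} collects elementary facts on ghost centers. In Sect.\ref{sec:slice}, we set up good gradings and Slodowy slices. In Sect.\ref{sec:inv}, we prove the descent and extension results. In Sect.\ref{sec:finite-W}, we recall finite $\mathcal{W}$-algebras and their filtrations. In Sect.\ref{sec:HC}, we compute the centers of reduced bimodules. Theorem A is proved in Sect.\ref{sec:main}.

\section{Ghost centers}\label{sec:ghost}

We work over $\C$. Subspaces and modules are $\Z_2$-graded, $p(a)$ is the parity of $a$, and $[a,b]$ is the supercommutator. Let $\theta$ be a parity-preserving automorphism of a superalgebra $A$. We say that a homogeneous element $a$ \emph{$\theta$-commutes} with a subalgebra $B\subset A$ if
\begin{align*}
\theta(b)\,a=(-1)^{p(a)p(b)}ab\quad\text{for all homogeneous }b\in B.
\end{align*}
It suffices to check this on generators of $B$. Let $B$ be stable under $\theta$ and $\theta'$. If $a$ $\theta$-commutes and $a'$ $\theta'$-commutes with $B$, then $aa'$ $\theta\theta'$-commutes with $B$. If moreover $a$ is invertible, then $a^{-1}$ $\theta^{-1}$-commutes with $B$.

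Let $Z_\theta(A)$ be the span of the elements that $\theta$-commute with $A$, and let $\delta(b)=(-1)^{p(b)}b$ be the parity automorphism. Then
\begin{align*}
Z(A)=Z_{\id}(A),\quad \A(A)=Z_\delta(A),\quad \Zt(A)=Z(A)+\A(A).
\end{align*}
The center of $A$ as an ungraded algebra is
\begin{align}\label{eq:ungraded}
Z(A)_{\bar{0}}\oplus\A(A)_{\bar{1}}.
\end{align}

Throughout the paper, $\g$ is a finite-dimensional Lie superalgebra with the following property: $\gev$ is the Lie algebra of a connected reductive algebraic group $G_\ev$, and its action on $\god$ integrates to a rational action of $G_\ev$. We fix $G_\ev$.

\begin{definition}
Let $v_1,\ldots,v_s$ be a basis of $\god$. We call $\g$ non-degenerate if $s>0$ and $\det([v_i,v_j])\in S(\gev)$ is non-zero.
\end{definition}

Basic classical Lie superalgebras and $\mathfrak{gl}_{m|n}$ are non-degenerate when $\god\neq0$. Indeed, a general element $h$ of a Cartan subalgebra acts invertibly on $\god$, so the form $(h|[u,v])=([h,u]|v)$ on $\god$ is non-degenerate. The Lie superalgebra $\mathfrak{q}_n$ is also non-degenerate, as one sees by evaluating the determinant at the trace of $\gev=\mathfrak{gl}_n$. The next lemma is essentially known \cite{Sergeev, Gorelik}.

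\begin{lemma}\label{lem:nondeg}
Suppose that $\g$ is non-degenerate.
\begin{enumerate}
\item The projection $S(\g)^\g\rightarrow S(\gev)$ along $\god S(\g)$ is injective. In particular, $Z(\g)$ is purely even.
\item All elements of $\A(\g)$ have the parity of $\dim\god$.
\item Every element of $\gev$ acts on $\god$ with trace zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a\neq0$ be invariant, and let $a_r\in S(\gev)\otimes\Lambda^r\god$ be its non-zero component with the smallest $r$. Suppose that $r>0$. The component of $v_i\cdot a=0$ in $S(\gev)\otimes\Lambda^{r-1}\god$ is $\sum_j[v_i,v_j]\,\partial a_r/\partial v_j$. Since the determinant is non-zero, $\partial a_r/\partial v_j=0$ for all $j$, which is impossible. Hence $r=0$. It follows that $S(\g)^\g$ is even, and so is $Z(\g)$ by symmetrization.

(2) Let $\bar{a}\in S(\g)$ be the PBW symbol of a non-zero homogeneous $a\in\A(\g)$. For $v\in\god$ we have $v\bar{a}=(-1)^{p(a)+1}\bar{a}v=-v\bar{a}$. Thus $\god\bar{a}=0$, that is, $\bar{a}\in S(\gev)\otimes\Lambda^s\god$.

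(3) The determinant is a semi-invariant of $\gev$ whose weight is twice the trace on $\god$. This weight vanishes on $[\gev,\gev]$. It also vanishes on the center of $\gev$, which acts trivially on $S(\gev)$.
\end{proof}

\section{Slodowy slices}\label{sec:slice}

Let $x\in\gev$ be such that $\ad x$ is diagonalizable, with eigenspace decomposition $\g=\bigoplus_{j\in\frac{1}{2}\Z}\g_j$. Let $\chi\in\g^*$ vanish on $\god$ and on $\g_j$ for $j\neq1$. Set
\begin{align*}
\omega(u,v)=\chi([u,v]),\quad \g^\chi=\{u\in\g\mid\omega(u,\g)=0\}.
\end{align*}
We assume that the pair $(x,\chi)$ is \emph{good}, which means that $\g^\chi\subset\g_{\leq0}$. For basic classical $\g$ we take $\chi=-(f|\cdot)$. Then $\g^\chi=\g^f$, and we recover the good gradings of \cite{KRW}. They exist for every even nilpotent $f$, and they are the gradings meant in Theorem A. For $\mathfrak{q}_n$ we recover the good gradings of \cite[Section 2]{Zhao}, up to rescaling.

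The element $x$ lies in the Lie algebra $X_*(T)\otimes_\Z\C$ of a maximal torus $T$ of $G_\ev$. Applying a $\Q$-linear retraction $\C\rightarrow\Q$ to it does not change the grading. So we may assume that $x$ acts diagonalizably with rational eigenvalues on all rational $G_\ev$-modules.

The form $\omega$ pairs $\g_j$ with $\g_{1-j}$ and is non-degenerate on $\g_{\frac{1}{2}}$. Fix an isotropic subspace $\mathfrak{l}\subset\g_{\frac{1}{2}}$, and let $\mathfrak{l}'$ be its orthogonal in $\g_{\frac{1}{2}}$. The choice $\mathfrak{l}=0$ is enough for Theorem A. Set
\begin{align*}
\m=\mathfrak{l}\oplus\g_{\geq1},\quad
\n=\mathfrak{l}'\oplus\g_{\geq1},\quad
\m_\chi=\{u-\chi(u)\mid u\in\m\}.
\end{align*}
Then $[\n,\n]\subset\m\subset\n$ and $\chi([\n,\m])=0$. Since $\g_{1-j}\subset\m$ for $j\leq0$, we find degree by degree that
\begin{align}\label{eq:perp}
\{u\in\g\mid\omega(u,\m)=0\}=\n\oplus\g^\chi.
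\end{align}
As $\m\cap\g^\chi=0$, the form $\omega$ induces a perfect pairing between $\g/(\n\oplus\g^\chi)$ and $\m$. Hence, in each parity,
\begin{align}\label{eq:dim}
\dim\g=\dim\m+\dim\n+\dim\g^\chi.
\end{align}

We choose a graded complement $\mathfrak{c}$ of $\g^\chi$ in $\g$ as follows. Identify $\gev^*$ with $\gev$ by a non-degenerate invariant symmetric form, so that $\chi$ becomes an even element $f_0\in\g_{-1}$. If $f_0\neq0$, it belongs to an $\mathfrak{sl}_2$-triple $(e_0,h_0,f_0)$ of $\gev$ with $e_0\in\g_1$ \cite[Lemma 1.1]{EK}. If $f_0=0$, put $e_0=0$. Let $\mathfrak{c}_{\bar{0}}=[e_0,\gev]$, and let $\mathfrak{c}_{\bar{1}}$ be any graded complement of $\god^\chi$ in $\god$. Note that $\g_{>0}\subset\mathfrak{c}$.

We regard $\g^*$ as the affine superscheme with $\C[\g^*]=S(\g)$. The letter $R$ denotes a supercommutative superalgebra. A point $y\in\g^*(R)$ is a parity-preserving linear map $\g\rightarrow R$, or equivalently a homomorphism $S(\g)\ni a\mapsto a(y)\in R$. Consider the affine subspaces
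\begin{align*}
\Sl=\chi+\mathfrak{c}^\perp\ \subset\ Y=\chi+\m^\perp\ \subset\ \g^*,
\end{align*}
where $\perp$ denotes the annihilator. Thus $\C[Y]=S(\g)/S(\g)\m_\chi$ and $\C[\Sl]=S(\g^\chi)$. We indicate underlying varieties by the subscript $\ev$. Then $\Sl_\ev=f_0+\gev^{e_0}$ is an ordinary Slodowy slice.

The Kazhdan grading of $S(\g)$ is defined by $\deg u=1-j$ for $u\in\g_j$. It descends to $\C[Y]$ and $\C[\Sl]$. These are polynomial superalgebras on generators of positive degree, and evaluation at $\chi$ is the projection onto degree zero. Bases of graded spaces are always chosen homogeneous for both the degree and the parity.

Let $N$ be the unipotent supergroup with Lie superalgebra $\n$, that is, $N(R)=(R\otimes\n)_{\bar{0}}$ with the Campbell--Hausdorff product. It acts on $Y$ by the exponential of the coadjoint action.

\begin{lemma}[cf.\ \cite{GG, Zhao}]\label{lem:GG}
The action map $N\times\Sl\rightarrow Y$ is an isomorphism. Consequently, restriction gives $\C[Y]^\n\simeq\C[\Sl]$, and $H^1(\n,\C[Y])=0$.
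\end{lemma}
\begin{proof}
Grade $\C[N]=S(\n^*)$ by giving $(\n\cap\g_j)^*$ the degree $j$. The comorphism is then a graded homomorphism between polynomial superalgebras on generators of positive degree. So it suffices to show that the differential at $(1,\chi)$ is bijective. This differential is $\n\oplus\mathfrak{c}^\perp\ni(u,\lambda)\mapsto u\cdot\chi+\lambda\in\m^\perp$. The form $u\cdot\chi$ vanishes on $\g^\chi$, the form $\lambda$ vanishes on $\mathfrak{c}$, and $\n\cap\g^\chi=0$. Hence the differential is injective, and it is bijective by \eqref{eq:dim}.

It follows that $H^i(\n,\C[Y])=H^i(\n,\C[N])\otimes\C[\Sl]$. The Chevalley complex of $\C[N]$ is the polynomial de Rham complex of the affine superspace $N$, whose cohomology is $\C$ in degree zero.
\end{proof}

For $y\in Y(R)$, define a homomorphism of left $R$-modules
\begin{align*}
\beta_y\colon R\otimes\g\rightarrow\Hom_\C(\m,R),\quad
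\beta_y(r\otimes u)(m)=r\,y([u,m]).
\end{align*}
Fix a basis $b_1,\ldots,b_l$ of a graded complement of $\n\oplus\g^\chi$ in $\g$.

\begin{lemma}\label{lem:beta}
For all $y\in Y(R)$, the elements $\beta_y(b_1),\ldots,\beta_y(b_l)$ form an $R$-basis of $\Hom_\C(\m,R)$.
\end{lemma}
\begin{proof}
Let $m_1,\ldots,m_l$ be the basis of $\m$ with $\omega(b_i,m_j)=\delta_{i,j}$. The function $[b_i,m_j]|_Y$ has Kazhdan degree $\deg b_i-\deg b_j$. So it is zero if $\deg b_i<\deg b_j$, and it is the constant $\delta_{i,j}$ if $\deg b_i=\deg b_j$. When the $b_i$ are ordered by degree, the matrix $(y([b_i,m_j]))$ is therefore unitriangular.
\end{proof}

We use the equivalence between Harish-Chandra pairs and affine algebraic supergroups \cite{CF, Masuoka}. It provides a supergroup $G$ with underlying group $G_\ev$ and Lie superalgebra $\g$, such that $\C[G]\simeq\C[G_\ev]\otimes\Lambda(\god^*)$. The finite-dimensional $G$-modules are the finite-dimensional $\g$-modules on which the action of $\gev$ integrates to $G_\ev$. As $G_\ev$ is connected, their $\g$-invariant vectors are $G$-invariant. Let $\epsilon$ be an even variable with $\epsilon^2=0$. The kernel of $G(R[\epsilon])\rightarrow G(R)$ consists of the elements $1+\epsilon\xi$ with $\xi\in\g(R)=(R\otimes\g)_{\bar{0}}$. Set
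\begin{align*}
\pi\colon G\times Y\rightarrow\g^*,\quad (g,y)\mapsto gy.
\end{align*}

We need two results on the adjoint quotient $\varphi\colon\gev\rightarrow\gev/\!\!/G_\ev$.
\begin{itemize}
\item Each fiber of $\varphi$ contains exactly one orbit of regular elements, and this orbit is dense in the fiber. The fiber through a regular semisimple element is a single orbit. The non-regular elements form a closed subset of $\gev$ of codimension at least two \cite{Kostant63}.
\item The restriction of $\varphi$ to a Slodowy slice is surjective, and its fibers are irreducible \cite[Theorem 5.4]{Premet02}.
\end{itemize}
Both pass from simple to reductive Lie algebras by taking products. For a simple factor in which $f_0$ has component zero, the second result is also contained in \cite{Kostant63}.

\begin{lemma}\label{lem:pi}
The morphism $\pi$ has the following properties.
\begin{enumerate}
\item Its differential is surjective at every $\C$-point.
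\item The complement of the image of $\pi_\ev$ has codimension at least two.
\item The fibers of $\pi_\ev$ over a dense open subset are connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By $G_\ev$-equivariance it is enough to consider points $(1,y)$. There the image of the differential is $\g\cdot y+\m^\perp$. This is $\g^*$, because $\beta_y\colon\g\rightarrow\m^*$ is surjective by Lemma \ref{lem:beta}.

(2) The image of $\pi_\ev$ is $G_\ev$-stable, and it is open by (1). It contains $\Sl_\ev$, so it meets every fiber of $\varphi$. Hence it contains every regular orbit.

(3) Let $h\in\gev$ be regular semisimple with orbit $O$. By Lemma \ref{lem:GG}, $O\cap Y_\ev\simeq N_\ev\times(O\cap\Sl_\ev)$. This variety is irreducible, since $O$ is a fiber of $\varphi$. The projection $\pi_\ev^{-1}(h)\rightarrow O\cap Y_\ev$ is a principal bundle under the centralizer of $h$ in $G_\ev$, which is a maximal torus. Thus $\pi_\ev^{-1}(h)$ is connected.
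\end{proof}

\section{Invariants and Slodowy slices}\label{sec:inv}

Set $X=G\times Y$. For $\gamma\in X(R[\epsilon])$, let $\bar{\gamma}\in X(R)\subset X(R[\epsilon])$ be the point obtained by putting $\epsilon=0$.

\begin{lemma}\label{lem:descent}
The map $\pi^*\colon S(\g)\rightarrow\C[X]$ is injective. A function $F\in\C[X]$ belongs to its image provided that, for all $R$ and all $\gamma\in X(R[\epsilon])$,
\begin{align}\label{eq:vertical}
\pi(\gamma)=\pi(\bar{\gamma})\ \Longrightarrow\ F(\gamma)=F(\bar{\gamma}).
\end{align}
\end{lemma}
\begin{proof}
The algebra $\C[X]$ is the tensor product of $\C[X_\ev]$ and an exterior algebra, and $X_\ev$ is a smooth irreducible affine variety. Let $t_i$ be the pullbacks of a basis of $\gev$, and let $\tau_j=\pi^*v_j$ be the pullbacks of a basis of $\god$. By Lemma \ref{lem:pi} (1) and the inverse function theorem, every point of $X_\ev$ has a polydisc neighborhood on which these functions are part of a holomorphic coordinate system $(t,t'\,|\,\tau,\tau')$. In particular, $\pi^*$ is injective.

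Let $R$ be the superalgebra of holomorphic functions on such a chart, with one more odd variable $\eta$ adjoined. Apply \eqref{eq:vertical} to the homomorphisms $\C[X]\rightarrow R[\epsilon]$ given by
\begin{align*}
h\mapsto h+\epsilon\,\frac{\partial h}{\partial t'_i},\qquad
h\mapsto h+\epsilon\,\eta\,\frac{\partial h}{\partial\tau'_j}.
\end{align*}
We obtain $\partial F/\partial t'_i=\partial F/\partial\tau'_j=0$. So on the chart
\begin{align}\label{eq:local}
F=\sum_I F_I(t)\,\tau^I,
\end{align}
where the $F_I$ are holomorphic and $\tau^I$ runs over the ordered monomials in the $\tau_j$.

Let $J\subset\C[X]$ be the ideal generated by the odd elements. We prove the assertion for $F\in J^r$ by descending induction on $r$. It is trivial for large $r$, since $J$ is nilpotent. The quotient $J^r/J^{r+1}$ is the module of sections of an algebraic vector bundle on $X_\ev$. The classes of the $\tau^I$ with $|I|=r$ are regular sections, and they are linearly independent at every point. For $F\in J^r$, the terms of \eqref{eq:local} with $|I|<r$ vanish, so the class of $F$ lies in the span of these sections at every point. Therefore
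\begin{align*}
F\equiv\sum_{|I|=r}f_I\,\tau^I\pmod{J^{r+1}}
\end{align*}
with uniquely determined $f_I\in\C[X_\ev]$. On each chart $f_I=F_I\circ\pi_\ev$, so $f_I$ is locally constant on the fibers of $\pi_\ev$. By Lemma \ref{lem:pi} (3), it is constant on the general fiber. As the characteristic is zero, it follows that $f_I=\pi_\ev^*(a_I)/\pi_\ev^*(a'_I)$ for coprime polynomials $a_I,a'_I\in S(\gev)$.

Suppose that $a'_I$ is not constant. By Lemma \ref{lem:pi} (2), the image of $\pi_\ev$ then contains a point at which $a'_I$ vanishes and $a_I$ does not. This contradicts $\pi_\ev^*(a_I)=f_I\,\pi_\ev^*(a'_I)$. Hence we may take $a'_I=1$. Now $F-\pi^*\bigl(\sum_{|I|=r}a_Iv^I\bigr)$ lies in $J^{r+1}$ and satisfies \eqref{eq:vertical}, so the induction hypothesis applies to it.
\end{proof}

Let $E$ be a finite-dimensional $G$-module, and let $\g$ act diagonally on $S(\g)\otimes E$. An element $\zeta\in S(\g)\otimes E$ has a value $\zeta(y)\in R\otimes E$ at each $y\in\g^*(R)$, and a restriction $\zeta|_Y\in\C[Y]\otimes E$. Define a homomorphism of left $R$-modules
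\begin{align*}
L^\zeta_y\colon R\otimes\g\rightarrow R\otimes E,\quad r\otimes u\mapsto r\,(u\cdot\zeta)(y).
\end{align*}
By the definition of the diagonal action,
\begin{align}\label{eq:inf}
(1+\epsilon\xi)\,\zeta\bigl((1-\epsilon\xi)y\bigr)=\zeta(y)+\epsilon L^\zeta_y(\xi),\quad\xi\in\g(R).
\end{align}
Let $\dd\colon S(\g)\rightarrow S(\g)\otimes\g$ be the linear map with $\dd u=1\otimes u$ for $u\in\g$ and $\dd(ab)=a\,\dd b+(-1)^{p(a)p(b)}b\,\dd a$. Write $\dd_ya\in R\otimes\g$ for the value of $\dd a$ at $y$. If $\dd a=\sum_i a^{(i)}\otimes u_i$, we set $\{a,\zeta\}=\sum_i a^{(i)}(u_i\cdot\zeta)$. For $E=\C$ this is the Poisson bracket of $S(\g)$. For $y\in Y(R)$ and $m\in\m$ we have
\begin{align}\label{eq:bracket}
\{a,\zeta\}(y)=L_y^\zeta(\dd_ya),\qquad \{a,m\}(y)=\beta_y(\dd_ya)(m).
\end{align}

\begin{proposition}\label{prop:extension}
The restriction map $(S(\g)\otimes E)^\g\rightarrow\C[Y]\otimes E$ is injective. Its image contains $\zeta|_Y$ for every $\zeta\in S(\g)\otimes E$ such that
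\begin{enumerate}
\item[(a)] $(u\cdot\zeta)|_Y=0$ for all $u\in\n$,
\item[(b)] $\{a,\zeta\}|_Y=0$ for all $a\in S(\g)$ with $a|_Y\in\C[Y]^\n$.
\end{enumerate}
\end{proposition}
\begin{proof}
An invariant $\zeta$ satisfies $\zeta(gy)=g\zeta(y)$. If it vanishes on $Y$, then $\pi^*\zeta=0$, and $\zeta=0$ by Lemma \ref{lem:descent}.

Now let $\zeta$ satisfy (a) and (b). We first show that
\begin{align}\label{eq:kernel}
\ker\beta_y\subset\ker L^\zeta_y\quad\text{for all }y\in Y(R).
\end{align}
By Lemma \ref{lem:GG}, each vector $w$ of a basis of $\g^\chi$ has a homogeneous lift $a_w\in S(\g)$ with $a_w|_Y\in\C[Y]^\n$ and $a_w|_\Sl=w$. Let $a_1,\ldots,a_k$ be the list formed by these lifts and a basis of $\n$. Then $\{a_i,\zeta\}|_Y=0$ by (a) and (b). We also have $\{a_i,\m\}|_Y=0$: for the lifts this follows from $\m\subset\n$, and for the basis of $\n$ it follows from $[\n,\m]\subset\m\cap\ker\chi$. By \eqref{eq:bracket},
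\begin{align}\label{eq:both}
\dd_ya_i\in\ker\beta_y\cap\ker L_y^\zeta.
\end{align}

The element $a_w-w$ lies in the ideal of $\Sl$, so $\dd_\chi a_w\in w+\mathfrak{c}$. Since $\n\subset\mathfrak{c}$, the vectors $\dd_\chi a_1,\ldots,\dd_\chi a_k$ are linearly independent. By \eqref{eq:perp} and \eqref{eq:both}, they form a basis of $\ker\beta_\chi=\n\oplus\g^\chi$. Together with $b_1,\ldots,b_l$ they form a homogeneous basis of $\g$, in which $\deg\dd_\chi a_i=\deg a_i$. The coefficient of a vector $b$ of this basis in $(\dd a_i)|_Y$ has Kazhdan degree $\deg a_i-\deg b$. As in Lemma \ref{lem:beta}, the matrix that expresses
\begin{align*}
\dd_ya_1,\ldots,\dd_ya_k,\ b_1,\ldots,b_l
\end{align*}
in this basis is unitriangular after ordering by degree. So these elements form an $R$-basis of $R\otimes\g$. By Lemma \ref{lem:beta} and \eqref{eq:both}, the module $\ker\beta_y$ is spanned by the $\dd_ya_i$. This proves \eqref{eq:kernel}.

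Define $F\in\C[X]\otimes E$ by $F(g,y)=g\zeta(y)$. Any $\gamma\in X(R[\epsilon])$ has the form $(g(1+\epsilon\xi),y')$, where $\bar{\gamma}=(g,y)$ and $\xi\in\g(R)$. Suppose that $\pi(\gamma)=\pi(\bar{\gamma})$. Then $y'=(1-\epsilon\xi)y$, so $y'(m)=y(m)+\epsilon\beta_y(\xi)(m)$ for $m\in\m$. Both $y$ and $y'$ are points of $Y$, and hence $\beta_y(\xi)=0$. By \eqref{eq:inf} and \eqref{eq:kernel},
\begin{align*}
F(\gamma)=g(1+\epsilon\xi)\,\zeta\bigl((1-\epsilon\xi)y\bigr)=g\zeta(y)=F(\bar{\gamma}).
\end{align*}
We apply Lemma \ref{lem:descent} to the coordinates of $F$ and obtain $\tilde{\zeta}\in S(\g)\otimes E$ with
\begin{align*}
\tilde{\zeta}(gy)=g\zeta(y)\quad\text{for all }R\text{ and all }(g,y)\in X(R).
\end{align*}
Taking $g=1$ gives $\tilde{\zeta}|_Y=\zeta|_Y$. Replacing $g$ by $(1-\epsilon\xi)g$ and using \eqref{eq:inf} gives $L^{\tilde{\zeta}}_{gy}(\xi)=0$ for all $\xi\in\g(R)$. Take $\xi=1\otimes u$ for even $u$, and $\xi=\eta\otimes u$ with a new odd variable $\eta$ for odd $u$. Then $\pi^*(u\cdot\tilde{\zeta})=0$ for all $u\in\g$. Since $\pi^*$ is injective, $\tilde{\zeta}$ is invariant.
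\end{proof}

\section{Finite $\mathcal{W}$-algebras}\label{sec:finite-W}

Write $U=U(\g)$. For a $U$-bimodule $M$, let
\begin{align*}
q\colon M\twoheadrightarrow Q(M)=M/M\m_\chi
\end{align*}
be the projection. Since $[\n,\m_\chi]\subset\m_\chi$, the adjoint action of $\n$ descends to $Q(M)$. Set
\begin{align*}
M_\dagger=Q(M)^{\ad\n}.
\end{align*}
A class $q(z)$ is $\ad\m$-invariant if and only if $\m_\chi z\subset M\m_\chi$. Hence multiplication of representatives makes
\begin{align*}
\Wh=Q(U)^{\ad\m}\quad\text{and}\quad\W=U_\dagger\subset\Wh
\end{align*}
into superalgebras, and $M_\dagger$ into a $\W$-bimodule.

\begin{definition}
The superalgebra $\W$ is the finite $\mathcal{W}$-algebra associated to $(\g,x,\chi,\mathfrak{l})$. For basic classical $\g$, $\chi=-(f|\cdot)$ and $\mathfrak{l}=0$, it is denoted by $U(\g,f)$.
\end{definition}

\begin{remark}\label{rem:def}
Our $U(\g,f)$ is the algebra of \cite[Section 4]{Genra}. The papers \cite{PS, ZS15, ZS25} give the name finite $\mathcal{W}$-algebra to $\Wh$ for a maximal isotropic $\mathfrak{l}$. For such $\mathfrak{l}$ we have $\Wh=\W$ if the odd part of $\g_{\frac{1}{2}}$ has even dimension, and otherwise $\Wh$ is larger. We treat both algebras.
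\end{remark}

The subspace $q(\n)$ is contained in $\Wh$, and
\begin{align}\label{eq:Clifford}
[q(u),q(v)]=\omega(u,v)\quad(u,v\in\n),\qquad q(u)=\chi(u)\quad(u\in\m).
\end{align}
Let $\Phi\subset\Wh$ be the subalgebra generated by $q(\n)$. By definition,
\begin{align}\label{eq:commutant}
\W=\{b\in\Wh\mid[\Phi,b]=0\}.
\end{align}

Let $E$ be a finite-dimensional $G$-module. Form the semidirect product $\g\ltimes E$ with $E$ abelian, and let $P_E$ be the part of $U(\g\ltimes E)$ of degree one in $E$. We call the $U$-bimodules $P_E$ \emph{free}. By the PBW theorem, a basis of $E$ is a basis of $P_E$ both as a left and as a right $U$-module. Bimodule homomorphisms $P_E\rightarrow M$ correspond to $\g$-homomorphisms from $E$ to $M$ with the adjoint action. We have $P_\C=U$.

Let $U_r$ be the PBW filtration of $U$. For $\Delta\in\Q$, let $K_\Delta P_E$ be the sum, over $r-j\leq\Delta$, of the $j$-eigenspaces of $\ad x$ in $U_rE$. This is the Kazhdan filtration. Its jumps lie in a discrete subgroup of $\Q$, and $\gr P_E=S(\g)\otimes E$, where the $j$-eigenspace of $x$ in $E$ has degree $-j$. We have
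\begin{align}\label{eq:commutator}
[K_{\Delta'}U,K_\Delta P_E]\subset K_{\Delta+\Delta'-1}P_E.
\end{align}
The induced operation on symbols is the bracket $\{a,\zeta\}$ of Sect.\ref{sec:inv}, because the two agree for $a\in\g$ and obey the same Leibniz rule in $a$.

Consider the PBW basis of $P_E$ whose members are products of a basis vector of $E$, an ordered monomial in a basis of a graded complement of $\m$, and an ordered monomial in a basis of $\m_\chi$. Each $K_\Delta P_E$ is spanned by a subset of this basis. The subspace $P_E\m_\chi$ is spanned by the members whose last factor is not $1$. Therefore
\begin{align*}
\gr Q(P_E)=\C[Y]\otimes E,
\end{align*}
the map $\gr q$ is the restriction to $Y$, and the filtration of $Q(P_E)$ is bounded below. We give $\W\subset Q(U)$ the induced filtration.

\begin{lemma}[cf.\ \cite{GG, Zhao, ZS15}]\label{lem:PBW}
$\gr\W=\C[Y]^\n\simeq\C[\Sl]=S(\g^\chi)$.
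\end{lemma}
\begin{proof}
Filter the Chevalley complex of the $\n$-module $Q(U)$ by giving $(\n\cap\g_j)^*$ the degree $j$. This filtration is bounded below, and the associated graded complex is the Chevalley complex of $\C[Y]$. Clearly $\gr\W\subset\C[Y]^\n$. Conversely, let $b\in K_\Delta Q(U)$ lift an invariant of degree $\Delta$. Its coboundary $\partial b$ has degree less than $\Delta$. Since $H^1(\n,\C[Y])=0$, induction on the degree gives $\partial b=\partial b'$ for some $b'$ of degree less than $\Delta$. Then $b-b'\in\W$ has the prescribed symbol. The isomorphism with $\C[\Sl]$ is Lemma \ref{lem:GG}.
\end{proof}

\section{Harish-Chandra bimodules}\label{sec:HC}

A \emph{Harish-Chandra bimodule} is a quotient of a free bimodule. Every sub-bimodule $M$ of $P_E$ is a Harish-Chandra bimodule. Indeed, $U$ is Noetherian, so $M$ is generated by the finite-dimensional $G$-module $M\cap U_rE$ for large $r$.

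\begin{lemma}\label{lem:copresentation}
Let $M$ be a Harish-Chandra bimodule that is projective as a right $U$-module. There is an exact sequence of bimodules $0\rightarrow M\rightarrow P\rightarrow P'$ such that $P$ and $P'$ are free and $M\rightarrow P$ is a split injection of right modules.
\end{lemma}
\begin{proof}
For a bimodule $B$, let $B^\vee$ be the space of right $U$-linear maps $B\rightarrow U$, and let ${}^\vee B$ be the space of left $U$-linear maps $B\rightarrow U$. Here maps of both parities are allowed, and linearity is meant without signs. These spaces are bimodules by the rules
\begin{align*}
(a\phi a')(z)=a\,\phi(a'z)\quad(\phi\in B^\vee),\qquad
(a\psi a')(z)=\psi(za)\,a'\quad(\psi\in{}^\vee B).
\end{align*}
Each $\lambda\in E^*$ extends uniquely to $\phi_\lambda\in P_E^\vee$ and to $\psi_\lambda\in{}^\vee P_E$. For $u\in\g$ and $e\in E$, the relation $ue-(-1)^{p(u)p(e)}eu=[u,e]\in E$ gives
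\begin{align*}
[u,\phi_\lambda](e)=-(-1)^{p(u)p(\lambda)}\lambda([u,e]),\qquad
[u,\psi_\lambda](e)=-(-1)^{p(u)p(e)}\lambda([u,e]).
\end{align*}
So the $\phi_\lambda$ form an $\ad\g$-stable subspace that is isomorphic to $E^*$ over $\gev$, and so do the $\psi_\lambda$. These subspaces freely generate $P_E^\vee$ as a left module and ${}^\vee P_E$ as a right module. Hence both duals of a free bimodule are free.

A surjection $P_E\rightarrow M$ embeds $M^\vee$ into the free bimodule $P_E^\vee$. Applying twice the remark before the lemma, we obtain an exact sequence
\begin{align*}
P_{E_1}\rightarrow P_{E_0}\rightarrow M^\vee\rightarrow0.
\end{align*}
The right module $M$ is finitely generated and projective. Thus $M^\vee$ is a projective left module, and evaluation is a bimodule isomorphism $M\simeq{}^\vee(M^\vee)$. In particular, $P_{E_0}\rightarrow M^\vee$ splits as a map of left modules. The dual sequence $0\rightarrow M\rightarrow{}^\vee P_{E_0}\rightarrow{}^\vee P_{E_1}$ has the required properties.
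\end{proof}

For a bimodule $M$ over a superalgebra $A$, set $Z(M)=\{z\in M\mid[A,z]=0\}$. For a $U$-bimodule $M$, the projection $q$ maps $Z(M)=M^{\ad\g}$ to the center $Z(M_\dagger)$ of the $\W$-bimodule $M_\dagger$.

\begin{theorem}\label{thm:bimodule}
Let $M$ be a Harish-Chandra bimodule that is projective as a right $U$-module. Then $q\colon Z(M)\rightarrow Z(M_\dagger)$ is bijective.
\end{theorem}
\begin{proof}
Suppose first that $M=P_E$. The symmetrization $\sym\colon S(\g)\otimes E\rightarrow UE=P_E$ is an isomorphism of $\g$-modules. It sends an element $\zeta$ of Kazhdan degree $\Delta$ to an element of $K_\Delta P_E$ with symbol $\zeta$. Also, $(S(\g)\otimes E)^\g$ is a graded subspace. Thus the symbol $\zeta$ of a non-zero $z\in Z(P_E)$ is a non-zero invariant. By Proposition \ref{prop:extension}, $\zeta|_Y\neq0$. Hence $q(z)$ is non-zero, with symbol $\zeta|_Y$. This proves injectivity.

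We prove surjectivity by induction on the Kazhdan degree, which is bounded below on $Q(P_E)$. Let $z\in K_\Delta P_E$ be such that $q(z)\in Z((P_E)_\dagger)$, and let $\zeta$ be the class of $z$ in $\gr_\Delta P_E$. For $u\in\n$ we have $q([u,z])=0$, and taking symbols gives condition (a) of Proposition \ref{prop:extension}.

By (a) and the Leibniz rule, $\{a,\zeta\}|_Y=0$ for $a\in S(\g)\m_\chi$. So $\{a,\zeta\}|_Y$ depends only on $a|_Y$. By Lemma \ref{lem:PBW}, it is therefore enough to check (b) when $a$ is the class in $\gr_{\Delta'}U$ of an element $w\in K_{\Delta'}U$ with $q(w)\in\W$. In this case $q([w,z])=[q(w),q(z)]=0$. By \eqref{eq:commutator}, the class of this element in degree $\Delta+\Delta'-1$ is $\{a,\zeta\}|_Y$. Hence (b) holds.

Proposition \ref{prop:extension} now gives an invariant $\tilde{\zeta}$ with $\tilde{\zeta}|_Y=\zeta|_Y$. It is homogeneous of degree $\Delta$, because restriction is graded and is injective on invariants. Then $q(z)-q(\sym\tilde{\zeta})$ is central and has degree less than $\Delta$. By induction, $q(z)\in q(Z(P_E))$.

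For general $M$, take a sequence $0\rightarrow M\rightarrow P\rightarrow P'$ as in Lemma \ref{lem:copresentation}. Injectivity for $M$ follows from injectivity for $P$. Since $M\rightarrow P$ splits as a map of right modules, $Q(M)\rightarrow Q(P)$ is injective. Let $b\in Z(M_\dagger)$. Its image in $Z(P_\dagger)$ is $q(z)$ for some $z\in Z(P)$. The image $z'\in Z(P')$ of $z$ satisfies $q(z')=0$, because the composite $M\rightarrow P'$ is zero. Hence $z'=0$, and $z\in Z(M)$. The elements $b$ and $q(z)$ of $Q(M)$ have the same image in $Q(P)$, so they are equal.
\end{proof}

\section{Ghost centers of $U(\g,f)$}\label{sec:main}

Let $\theta$ be an automorphism of $\g$ that is the identity on $\gev$ and preserves $\mathfrak{l}$. The automorphisms $\id$ and $\delta$ always have these properties. For other $\theta$, the spaces $Z_\theta(U)$ are the pieces of Sherman's full ghost center \cite{Sherman}. Since $\theta$ fixes $x$ and $\chi$, it preserves $\m$ and $\n$, and it acts on $\Wh$, $\W$ and $\Phi$.

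Let $\mathfrak{v}=(\n/\m)_{\bar{1}}$ and $\nu=\dim\mathfrak{v}$. The form $\omega$ induces a non-degenerate symmetric form on $\mathfrak{v}$, and $\theta$ acts on $\mathfrak{v}$ orthogonally. By \eqref{eq:Clifford}, $q(v)\in\Phi$ is well-defined for $v\in\mathfrak{v}$. By the Cartan--Dieudonn\'{e} theorem, we may write $\theta^{-1}|_{\mathfrak{v}}=s_{v_1}\cdots s_{v_k}$ as a product of reflections in non-isotropic vectors $v_i\in\mathfrak{v}$. Set
\begin{align*}
c_\theta=q(v_1)\cdots q(v_k)\in\Phi,
\end{align*}
where we take $c_{\id}=1$.

\begin{lemma}\label{lem:c}
The element $c_\theta$ is invertible and $\theta^{-1}$-commutes with $\Phi$.
\end{lemma}
\begin{proof}
Let $u,v\in\mathfrak{v}$ with $v$ non-isotropic. By \eqref{eq:Clifford}, $q(v)^2=\frac{1}{2}\omega(v,v)\neq0$ and
\begin{align*}
q(s_vu)q(v)=q(u)q(v)-\omega(u,v)=-q(v)q(u).
\end{align*}
Hence $c_\theta$ is invertible, and $q(\theta^{-1}u)c_\theta=(-1)^kc_\theta q(u)$. The remaining generators of $\Phi$ lie in $q(\n_{\bar{0}})$. They are fixed by $\theta$ and commute with $q(\mathfrak{v})$.
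\end{proof}

\begin{theorem}\label{thm:twisted}
The following maps are well-defined and bijective:
\begin{align*}
Z_\theta(U)\rightarrow Z_\theta(\Wh),\quad a\mapsto q(a),\qquad\qquad
Z_\theta(U)\rightarrow Z_\theta(\W),\quad a\mapsto q(a)c_\theta.
\end{align*}
In particular, $q$ is an algebra isomorphism from $Z(\g)$ onto $Z(\W)=Z(\Wh)$.
\end{theorem}
\begin{proof}
Let $M$ be the space $U$ with the bimodule structure $a\cdot z\cdot a'=\theta(a)za'$. Then $Z(M)=Z_\theta(U)$, and $M$ is free of rank one as a right module. The adjoint action of $\gev$ on $M$ is the usual one, and it kills $1$. By the PBW theorem, the $\ad\g$-submodule of $M$ generated by $1$ is finite-dimensional, and so it is a $G$-module. Thus $M$ is a Harish-Chandra bimodule, and Theorem \ref{thm:bimodule} applies.

We have $Q(M)=Q(U)$. Since $\theta(\m_\chi)=\m_\chi$, we also have $Q(M)^{\ad\m}=\Wh$. A homogeneous element of $\Wh$ lies in $M_\dagger$ if and only if it $\theta$-commutes with $\Phi$. Hence $Z(M_\dagger)$ is the span $B$ of the elements of $\Wh$ that $\theta$-commute with both $\Phi$ and $\W$. By Theorem \ref{thm:bimodule}, $q\colon Z_\theta(U)\rightarrow B$ is bijective. The inclusions $q(Z_\theta(U))\subset Z_\theta(\Wh)\subset B$ follow from the definitions. Therefore $B=Z_\theta(\Wh)$, and the first map is bijective.

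Let $b\in\Wh$ be homogeneous. By Lemma \ref{lem:c}, $b$ $\theta$-commutes with $\Phi$ if and only if $bc_\theta$ supercommutes with $\Phi$. By \eqref{eq:commutant}, this means that $bc_\theta\in\W$. Since $c_\theta$ supercommutes with $\W$, the element $b$ $\theta$-commutes with $\W$ if and only if $bc_\theta$ does. Hence $Bc_\theta=Z_\theta(\W)$, and the second map is bijective.
\end{proof}

For $\theta=\delta$, we take $v_1,\ldots,v_\nu$ to be an orthogonal basis of $\mathfrak{v}$. Then $c_\delta$ has the parity of $\nu$, and its square is a non-zero scalar. Let $c$ be a scalar multiple of $c_\delta$ such that
\begin{align}\label{eq:normalize}
c^2=(-1)^{\nu(\dim\god+1)}.
\end{align}

\begin{theorem}\label{thm:main}
Suppose that $\g$ is non-degenerate. Then $\Zt(\g)=Z(\g)\oplus\A(\g)$, $\Zt(\W)=Z(\W)\oplus\A(\W)$, and the map
\begin{align*}
\kappa\colon\Zt(\g)\rightarrow\Zt(\W),\quad z+a\mapsto q(z)+q(a)c\qquad(z\in Z(\g),\ a\in\A(\g))
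\end{align*}
is an isomorphism of associative algebras. It maps $Z(\g)$ onto $Z(\W)$ and $\A(\g)$ onto $\A(\W)$. The space $Z(\W)$ is even, and all elements of $\A(\W)$ have the parity of $\dim\god^\chi$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:twisted}, the two components of $\kappa$ are bijections $Z(\g)\rightarrow Z(\W)$ and $\A(\g)\rightarrow\A(\W)$. By Lemma \ref{lem:nondeg}, $Z(\W)$ is even and $\A(\W)$ has the parity of $\dim\god+\nu$. This is the parity of $\dim\god^\chi$ by \eqref{eq:dim}.

Next we show that $\W_{\bar{1}}\neq0$. Otherwise $\god^\chi=0$ by Lemma \ref{lem:PBW}, so $\omega$ is non-degenerate on $\god$. As $\omega$ pairs $\g_j$ with $\g_{1-j}$, the trace of $\ad x$ on $\god$ is then $\frac{1}{2}\dim\god\neq0$. This contradicts Lemma \ref{lem:nondeg} (3).

Suppose that $0\neq b\in Z(\W)\cap\A(\W)$. Then $b$ both commutes and anticommutes with $\W_{\bar{1}}$, so $b\W_{\bar{1}}=0$. Write $b=q(z)$ with $z\in Z(\g)$. As in the proof of Theorem \ref{thm:bimodule}, the symbol of $b$ is $\zeta|_Y$ for a non-zero $\zeta\in S(\g)^\g$. By Lemma \ref{lem:nondeg} (1), $\zeta$ restricts to a non-zero $G_\ev$-invariant function on $\gev^*$. Since $G_\ev Y_\ev$ is dense, its restriction to $Y_\ev$ is non-zero. Now $\C[Y]$ is the tensor product of the domain $\C[Y_\ev]$ and an exterior algebra, so $\zeta|_Y$ is not a zero divisor. Thus $b$ is not a zero divisor in $\W$, a contradiction. Hence $Z(\W)\cap\A(\W)=0$. The good pair $(x,\chi)=(0,0)$ gives $Z(\g)\cap\A(\g)=0$. So $\kappa$ is well-defined and bijective.

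It remains to check that $\kappa$ is multiplicative. The map $q\colon\Zt(\g)\rightarrow\Wh$ is an algebra homomorphism. For $z\in Z(\g)$, the element $q(z)$ is even and central in $\Wh$, so it commutes with $c$. This settles all products with a factor in $Z(\g)$. Let $a,a'\in\A(\g)$. Then $aa'\in Z(\g)$, and $q(a')\in\A(\Wh)$ has the parity of $\dim\god$. By \eqref{eq:normalize},
\begin{align*}
\kappa(a)\kappa(a')=q(a)\,c\,q(a')\,c=(-1)^{\nu(\dim\god+1)}q(aa')\,c^2=\kappa(aa').
\end{align*}
Therefore $\kappa$ is an isomorphism of algebras.
\end{proof}

Combining Theorem \ref{thm:main} with \eqref{eq:ungraded}, we obtain the ordinary center.

\begin{corollary}\label{cor:ungraded}
Suppose that $\g$ is non-degenerate. The center of $\W$ as an ungraded algebra is isomorphic to $\Zt(\g)$ if $\dim\god^\chi$ is odd, and to $Z(\g)$ if $\dim\god^\chi$ is even.
\end{corollary}

The implication (4) $\Rightarrow$ (2) in the next corollary is Genra's theorem \eqref{eq:Genra}.

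\begin{corollary}\label{cor:osp}
Let $\g$ be basic classical with $\god\neq0$. The following are equivalent.
\begin{enumerate}
\item $\Zt(U(\g,f))=U(\g,f)$.
\item $U(\g,f)\simeq\Zt(\g)$ as associative algebras.
\item $U(\g,f)$ is commutative as an ungraded algebra.
\item $\g=\osp_{1|2n}$ for some $n$, and $f$ is principal.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $\W=U(\g,f)$. Theorem \ref{thm:main} gives (1) $\Rightarrow$ (2). Since $\dim\god$ is even, $\Zt(\g)$ is purely even by Lemma \ref{lem:nondeg}. It commutes with $U_{\bar{0}}$, so it is commutative. Thus (2) $\Rightarrow$ (3).

Assume (3). By Lemma \ref{lem:PBW}, $S(\g^f)$ is commutative as an ungraded algebra, so $\dim\god^f\leq1$. Hence $f\neq0$, and $\god$ is irreducible under an $\mathfrak{sl}_2$-triple containing $f$. Suppose that $\g$ is not of the form $\osp_{1|2n}$. By the classification \cite{Kac}, the $\gev$-module $\god$ is then either reducible or a tensor product of two modules of dimension at least two. In the second case it is reducible under the triple by the Clebsch--Gordan formula. So both cases are impossible, and $\g=\osp_{1|2n}$. The element $f\in\mathfrak{sp}_{2n}$ has a single Jordan block on $\god=\C^{2n}$, which means that it is principal.

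Assume (4). Then $\dim\god^f=1$, so $\C[\Sl]_{\bar{0}}=\C[\Sl_\ev]$, and $\C[\Sl]_{\bar{1}}$ is generated over it by one element. Identify $\g^*$ with $\g$. The invariant polynomials $u\mapsto\operatorname{str}(u^{2i})$ for $i=1,\ldots,n$ restrict to generators of the algebra of invariants of $\mathfrak{sp}_{2n}$. That algebra restricts isomorphically onto $\C[\Sl_\ev]$ by \cite{Kostant63}. Hence the symbols of the elements of $q(Z(\g))$ span $\gr\W_{\bar{0}}$. It follows that $\W_{\bar{0}}=Z(\W)$ and that $\W_{\bar{1}}=\W_{\bar{0}}w$ for one odd element $w$. Thus $\W$ is commutative, and (1) follows from \eqref{eq:ungraded}.
\end{proof}

In case (4), the space $\g_{\frac{1}{2}}$ is spanned by the odd simple root vector $u_{\alpha_n}$, and $c$ is a multiple of $q(u_{\alpha_n})$. So $\kappa$ is the map of \cite{Genra}, up to the normalization of $u_{\alpha_n}$.

We finish with a consequence for modules. Let $\g$ be non-degenerate, and let $L$ be a simple $\Z_2$-graded $\W$-module. Since $\W$ has countable dimension, the even endomorphisms of $L$ are scalars. Hence $Z(\g)$ acts on $L$ through $\kappa$ by a character $\psi_L$.

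\begin{corollary}\label{cor:modules}
Suppose that $\psi_L(aa')\neq0$ for some $a,a'\in\A(\g)$. Then $L$ has an odd linear automorphism commuting with $\W$ if and only if $\dim\god^\chi$ is odd.
\end{corollary}
\begin{proof}
The elements $a$ and $a'$ have the same parity, so they commute. Thus $\kappa(a)$ acts invertibly on $L$. If $\dim\god^\chi$ is odd, then $\kappa(a)$ is odd and commutes with $\W$, as required. Otherwise, let $\delta_L$ be the parity operator of $L$. Then $\kappa(a)\delta_L$ is an even automorphism of the module $L$, and hence a non-zero scalar. So $\delta_L$ lies in the image of $\W$, and every operator commuting with $\W$ is even.
\end{proof}

For basic classical $\g$ and every level $k$, the twisted Zhu algebra $\operatorname{Zhu}_H\mathcal{W}^k(\g,f)$ is isomorphic to $U(\g,f)$; see \cite{DK} and \cite[Section 4]{Genra}. By Theorem \ref{thm:main}, its ghost center is $\Zt(\g)$, independently of $k$ and $f$. The top spaces of simple positive-energy Ramond-twisted $\mathcal{W}^k(\g,f)$-modules are simple $\Z_2$-graded modules over this algebra \cite[Theorem 2.30]{DK}, so Corollary \ref{cor:modules} applies to them.

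\end{document}
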